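# On the moments of the symbiotic branching model above the critical curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Döring and Etheridge proved that the $p$th moment of the symbiotic branching model with correlation $\varrho$ is bounded when $p$ lies below a critical curve $p(\varrho)$. They conjectured that, for recurrent migration, it grows exponentially above the curve. We settle this conjecture for all real $p$. The answer depends on a second threshold, $\varrho_d=\cos(2\pi/(d+2))$. For $\varrho>\varrho_d$ every moment above the curve grows exponentially, provided that $d\le2$ or that the branching rate is large. For $\varrho<\varrho_d$ and any branching rate, moments slightly above the curve grow at most polynomially if $d\le2$ and stay bounded if $d\ge3$. In dimension one the conjecture holds if and only if $\varrho\ge-1/2$.

As an application, we show that for $d\ge3$ strong branching rules out coexistence when $\varrho>\varrho_d$, but not when $\varrho<\varrho_d$. The second statement disproves a conjecture of Döring and Mytnik.

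## 1. Introduction

The symbiotic branching model of Etheridge and Fleischmann [9] describes two migrating populations, each branching at a rate proportional to the local size of the other. Their densities $u_t,v_t\ge0$ on a space $S$ solve

$$
\begin{aligned}
du_t(x)&=\mathcal Au_t(x)\,dt+\sqrt{\kappa u_t(x)v_t(x)}\,dW^1_t(x),\\
dv_t(x)&=\mathcal Av_t(x)\,dt+\sqrt{\kappa u_t(x)v_t(x)}\,dW^2_t(x).
\end{aligned}
$$

In continuous space, $S=\mathbb R$, $\mathcal A=\frac12\partial_x^2$, and $W^1,W^2$ are white noises with correlation $\varrho$. In discrete space, $S=\mathbb Z^d$, $\mathcal A$ generates the rate-one simple random walk, and the sites carry independent pairs of $\varrho$-correlated Brownian motions.

**Convention 1.1.** Throughout, $\varrho\in(-1,1)$ and $\kappa>0$. We put $d=1$ for $S=\mathbb R$, so the recurrent case is $d\le2$. On the lattice, integrals over $S$ are sums. We write $\langle f,g\rangle=\int fg\,dx$, and $P_t$ and $q_t$ for the semigroup of $\mathcal A$ and its kernel. Unless another initial condition is specified, $u_0=v_0=\mathbf 1$.

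For $\varrho=0$ this is the mutually catalytic model of Dawson and Perkins [7]. The endpoints $\varrho=-1$ and $\varrho=1$ lead to the stepping stone model, which has bounded moments, and to the parabolic Anderson model, whose moments can grow exponentially. Blath, Döring and Etheridge [2] found the curve at which moments cease to be bounded in the recurrent case. Their bounds underlie the later work on coexistence [8] and on infinite rate limits [3, 11].

Less is known above the curve. Second moments were analyzed by Aurzada and Döring [1], and [2] treats integer moments on the lattice for large $\kappa$. Both rely on a moment duality that exists only for integer powers. This paper asks whether exponential growth begins immediately above the curve, which is a question about noninteger powers.

Section 2 states the results and compares them with earlier work. Section 3 collects the tools, in particular a martingale identity that takes the place of the moment duality. Upper bounds are proved in Section 4, exponential growth in Section 5, and the result on coexistence in Section 6.

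## 2. Results

### 2.1. Longtime behavior of moments

The critical curve is
$$p(\varrho)=\frac{\pi}{\arccos(-\varrho)}.$$
By Theorem 2.5 of [2], $\mathbb E[u_t(0)^p]$ is bounded in $t$ for $1<p<p(\varrho)$, and in the recurrent case it tends to infinity for $p\ge p(\varrho)$. Theorem 2.7 of [2] gives exponential growth on the lattice for integers $p>p(\varrho)$, once $\kappa$ exceeds a threshold depending on $p$. Conjecture 2.9 of [2] predicts that, in the recurrent case, growth is subexponential on the curve and exponential everywhere above it.

Lemma 3.1 shows that the Lyapunov exponent
$$\gamma_p=\lim_{t\to\infty}\frac1t\log\mathbb E[u_t(0)^p]$$
exists in $[0,\infty)$ for every real $p>1$. It is convex in $p$, hence continuous, and so $\gamma_{p(\varrho)}=0$. This confirms the conjecture on the curve itself.

**Definition 2.1.** We set
$$p^*(\varrho,\kappa)=\inf\{p>1:\gamma_p>0\},\qquad \varrho_d=\cos\frac{2\pi}{d+2}.$$

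Thus $p^*\ge p(\varrho)$, and $\gamma_p>0$ exactly when $p>p^*$. What remains of the conjecture is the equality $p^*=p(\varrho)$. The number $\varrho_d$ solves $p(\varrho_d)=1+2/d$. Its first values are $\varrho_1=-\frac12$, $\varrho_2=0$, $\varrho_3\approx0.309$ and $\varrho_4=\frac12$.

**Theorem 2.2.** *Let $S=\mathbb R$ or $S=\mathbb Z^d$.*

*(i) If $\varrho<\varrho_d$, then $p^*(\varrho,\kappa)>p(\varrho)$ for every $\kappa$.*

*(ii) If $\varrho>\varrho_d$, then $p^*(\varrho,\kappa)=p(\varrho)$ for every $\kappa$ when $d\le2$, and for every $\kappa\ge\kappa_0(\varrho,d)$ when $d\ge3$.*

*(iii) If $d=1$ and $\varrho=-\frac12$, then $p^*=p(\varrho)=3$ for every $\kappa$. If $d=2$ and $\varrho=0$, then $p^*=p(\varrho)=2$ for large $\kappa$, while $p^*\ge3$ for small $\kappa$.*

Hence the conjecture holds for all branching rates exactly when $\varrho\ge-\frac12$ on $\mathbb R$ and $\mathbb Z$, and exactly when $\varrho>0$ on $\mathbb Z^2$. The restriction on $\kappa$ in (ii) is needed, because for $d\ge3$ and small $\kappa$ second moments are bounded [1].

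Part (i) has the following quantitative form.

**Theorem 2.3.** *Let $\varrho<\varrho_d$. There are $c,C>0$, depending only on $\varrho$ and $S$, such that the following hold for $p=p(\varrho)+\eta$ with $0\le\eta\le c/(1+\kappa)$.*

*(i) In the transient case, $\mathbb E[u_t(0)^p]$ is bounded in $t$.*

*(ii) In the recurrent case, for $t\ge2$,*
$$c\Big(\kappa\int_0^tq_{2s}(0)\,ds\Big)^{\eta/(p(\varrho)-2)}\le\mathbb E[u_t(0)^p]\le C(1+\kappa)\,t^{C(1+\kappa)\eta}\log t.$$

*Moreover, on the lattice $p^*(\varrho,\kappa)\le p(\varrho)+C/\kappa$ for $\kappa\ge C$.*

On the lattice, the range of $\eta$ therefore has the correct order as $\kappa\to\infty$. In dimension one, the moments just above the curve lie between two positive powers of $t$. In the transient case the bound of [2] extends across the curve for every $\kappa$. Boundedness on the curve for every $\kappa$ was known at the point $(\varrho,p)=(0,2)$; see [1, 11].

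**Remark 2.4.** We do not claim the small-$\kappa$ phenomenon in Theorem 2.2(iii) as new. Fourth moment bounds for small branching rate underlie the construction of planar mutually catalytic branching in [6]. We include a short proof of the statement used here.

### 2.2. Coexistence

For summable initial conditions on $\mathbb Z^d$, the total masses $U_t=\langle u_t,1\rangle$ and $V_t=\langle v_t,1\rangle$ are nonnegative martingales. The types coexist if $U_\infty V_\infty>0$.

For $d\ge3$ and $\varrho\le0$, coexistence is possible for every $\kappa$ [7, 8]. Döring and Mytnik [8] conjectured that for each $\varrho>0$ it becomes impossible when $\kappa$ is large. Glöde and Mytnik [10] proved this for $\varrho=1$ and list $0<\varrho<1$ as open. We find that the change occurs at $\varrho_d$ instead of $0$.

**Theorem 2.5.** *Let $d\ge3$, and let $u_0,v_0$ be summable with $U_0V_0>0$.*

*(i) If $\varrho<\varrho_d$, then $\mathbb P[U_\infty V_\infty>0]>0$ for every $\kappa$.*

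*(ii) If $\varrho>\varrho_d$ and $\kappa\ge\kappa_0(\varrho,d)$, then $U_\infty V_\infty=0$ almost surely.*

**Remark 2.6.** We leave open the case $d\ge3$, $\varrho=\varrho_d$ with large $\kappa$. We also do not show that the transition in $\kappa$ takes place at a single value.

**Remark 2.7.** Several ideas come from earlier work. The passage from the quadrant to a wedge is used in [2] for the total masses, and we apply it to the whole field. Comparing $|z|^p$ with $\operatorname{Re}z^p$ is Burkholder's approach to exit times [4]. The exponent $1+2/d$ is known for directed polymers, where Junk [12] showed that it bounds the critical moment from below in weak disorder. Obtaining exponential growth by restarting from localized configurations also comes from [12]; see [13] for extensions. Detecting localization with a Green function goes back to Carmona and Hu [5].

## 3. Basic properties and duality

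We write $w=u+v$ and
$$\theta=\arccos(-\varrho),\qquad\alpha=p(\varrho)=\pi/\theta,\qquad\mu_p(t)=\mathbb E[w_t(0)^p].$$
By symmetry, $\mu_p(t)$ and $\mathbb E[u_t(0)^p]$ differ by a factor of at most $2^p$. Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $\varrho$ and $S$. For a function $f$ and a set $B$ we put $f(B)=\int_Bf\,dx$.

### 3.1. Basic properties

We use the following facts from [9] and [2, Section 3].

For tempered initial conditions the solution exists, is unique in law and is strong Markov. By uniqueness, the dynamics commute with translations, with exchange of the types, and with multiplication by positive constants.

For bounded initial conditions, $\sup_{s\le t,\,x}\mathbb E[w_s(x)^n]<\infty$ for all $n,t$, and the Green function representation holds. That is, let $\phi,\chi$ be bounded integrable functions or point masses, and put $\phi_s=P_{t-s}\phi$ and $\chi_s=P_{t-s}\chi$. Pairing $u_s$ or $v_s$ with $\phi_s$ or $\chi_s$ gives continuous martingales on $[0,t]$. Their covariation grows at rate $\kappa\langle u_sv_s,\phi_s\chi_s\rangle$ for equal types, and at $\varrho$ times this rate for different types. For a time-independent, smooth, exponentially decaying $\phi$, the covariations have the same form and $\langle u_s,\phi\rangle$ has drift $\langle u_s,\mathcal A\phi\rangle$.

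Call a configuration *finite* if it is summable (on $\mathbb Z^d$) or continuous and rapidly decreasing (on $\mathbb R$). Finiteness is preserved in time. The total masses are then continuous square-integrable martingales, with the covariations above for $\phi=\chi=1$.

We also need standard heat kernel bounds:
$$q_r(x)\ge cr^{-d/2}\qquad(r\ge1,\ |x|\le2\sqrt r),\tag{3.1}$$
$$q_r(x)\le Cr^{-d/2}e^{-|x|/L},\quad\int q_r(x)e^{2|x|/L}dx\le C\qquad(L\ge1,\ 0<r\le L^2).\tag{3.2}$$
By (3.2), if $\log\phi$ is $L^{-1}$-Lipschitz, then $P_r\phi\asymp\phi$ for $r\le L^2$. For $d=1$, Plancherel's identity gives
$$\int_0^\infty\|q_r(\cdot+y)-q_r\|_2^2\,dr=|y|.\tag{3.3}$$

### 3.2. Self-duality

Let $\phi\ge0$ be continuous with compact support, and let $(\tilde u,\tilde v)$ be an independent solution started from $(\phi,\phi)$. Mytnik's self-duality [14], as extended in [9, Proposition 5] and [2, Lemma 3.5], gives for $s\ge0$
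$$\mathbb E^{u_0,v_0}\big[e^{-s\langle w_t,\phi\rangle}\big]=\mathbb E[e^{-s\xi}],\qquad
\xi=\frac12\langle w_0,\tilde w_t\rangle-\frac i2\sqrt{\frac{1+\varrho}{1-\varrho}}\,\langle u_0-v_0,\tilde u_t-\tilde v_t\rangle.$$
In particular, for $u_0=v_0=\mathbf 1$,
$$\langle w_t,\phi\rangle\overset{d}{=}\langle\tilde w_t,1\rangle.\tag{3.4}$$

**Lemma 3.1.** *Let $p>1$. If the possibly random initial condition satisfies $\sup_x\mathbb E[w_0(x)^n]<\infty$ for all $n$, then*
$$\mathbb E[\langle w_t,\phi\rangle^p]\le C_p\,\mathbb E[\langle w_0,\tilde w_t\rangle^p].\tag{3.5}$$
*Furthermore, $\mu_p$ is nondecreasing, and $\gamma_p$ exists and is finite.*

*Proof.* Differentiate the duality relation $n>p$ times in $s$ and integrate against $s^{n-p-1}ds$. Since $|\xi|\le C\operatorname{Re}\xi$, Fubini's theorem applies and yields $\mathbb E[\langle w_t,\phi\rangle^p]=\mathbb E[\xi^p]$. This implies (3.5).

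Now start from $(\mathbf 1,\mathbf 1)$, and let $\phi$ be a probability density. By (3.4), $\mathbb E[\langle w_t,\phi\rangle^p]$ is nondecreasing in $t$. It is at most $\mu_p(t)$ by Jensen's inequality, so by Fatou's lemma it converges to $\mu_p(t)$ as $\phi$ concentrates at $0$. Thus $\mu_p$ is nondecreasing.

Apply (3.5) with initial condition $(u_s,v_s)$. Minkowski's inequality and (3.4) give
$$\mathbb E[\langle w_{s+t},\phi\rangle^p]\le C_p\,\mu_p(s)\,\mathbb E[\langle\tilde w_t,1\rangle^p]\le C_p\,\mu_p(s)\mu_p(t).$$
Letting $\phi$ concentrate shows that $\log(C_p\mu_p)$ is subadditive. ∎

### 3.3. Conformal martingales

We combine the two types into the complex field
$$z=e^{i\theta/2}u+e^{-i\theta/2}v,$$
which takes values in the wedge $|\arg z|\le\theta/2$. In this wedge,
$$|z|\asymp\operatorname{Re}z=\cos(\theta/2)\,w,\qquad uv\asymp|z|^2\big(\theta/2-|\arg z|\big).\tag{3.6}$$
The harmonic function $h(z)=\operatorname{Re}z^\alpha$ therefore satisfies
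$$h(z)\asymp|z|^{\alpha-2}uv\asymp(u\vee v)^{\alpha-1}(u\wedge v).\tag{3.7}$$

For nonnegative test functions $\phi,\chi$, possibly depending on time, write
$$X=\langle z,\phi\rangle,\qquad Y=\langle z,\chi\rangle,\qquad a=\langle u,\chi\rangle,\qquad b=\langle v,\chi\rangle.$$
Since $e^{i\theta}+e^{-i\theta}+2\varrho=0$, we have
$$[X,X]=[X,Y]=[Y,Y]=0,\qquad d[X,\bar X]=2(1-\varrho^2)\kappa\langle uv,\phi^2\rangle\,dt.$$
So holomorphic functions of $(X,Y)$ have no second-order term in Itô's formula. For $p>2$, the second-order term of $\operatorname{Re}(X^{p-2})\,ab$ is
$$\Gamma(\phi,\chi)=\kappa\varrho\operatorname{Re}(X^{p-2})\langle uv,\chi^2\rangle+\kappa(p-2)\operatorname{Re}\big(X^{p-3}(\omega b+\bar\omega a)\big)\langle uv,\phi\chi\rangle,\tag{3.8}$$
where $\omega=e^{i\theta/2}+\varrho e^{-i\theta/2}$. We use (3.8) only when $p\ge3$ or $\chi/\phi$ is bounded.

To justify Itô's formula at the vertex of the wedge, add $\delta>0$ to the base of each power and let $\delta\downarrow0$. The limit is by dominated convergence, except for the factor $|X+\delta|^{p-2}$ with $p<2$, where it is monotone. The moment bounds of Section 3.1 make the stochastic integrals true martingales.

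From now on $p=\alpha+\eta$ with $0\le\eta\le\frac12$. Put
$$M_t(r)=\mathbb E\big[|P_rz_t(0)|^p\big],\qquad
e_t(r)=\frac{p^2(1-\varrho^2)\kappa}{2}\,\mathbb E\big[|P_rz_t(0)|^{p-2}\langle u_tv_t,q_r^2\rangle\big].$$
Then $M_t(0)\asymp\mu_p(t)$ and $M_0(r)\asymp1$. By Jensen's inequality, $M_t(r)$ is nonincreasing in $r$. Itô's formula gives
$$M_t(r)=M_{t-s}(r+s)+\int_0^se_{t-s'}(r+s')\,ds',\qquad0\le s\le t.\tag{3.9}$$

The next lemma says that, near the curve, mixed moments are smaller than pure moments by a factor $\eta$.

**Lemma 3.2.** *Let $\phi,\chi$ be bounded probability densities or unit point masses. At any time $t$,*
$$\mathbb E[|Y|^{p-2}ab]\asymp1+\eta\,\mathbb E[|Y|^p].\tag{3.10}$$
*If $p\ge2$, then also*
$$\mathbb E[|X|^{p-2}ab]\le C\big(1+\eta\,\mathbb E[|X|^{p-2}|Y|^2]\big).\tag{3.11}$$

*Proof.* With the test functions $P_{t-s}\phi$ and $P_{t-s}\chi$, the process $Y^p$ is a martingale, and so is $X^{p-2}Y^2$ for $p\ge2$. Both have mean $(2\cos(\theta/2))^p$.

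Let $\beta=p\theta/2\in[\pi/2,3\pi/4]$. Then $-\cos\beta\asymp\eta$, and $\cos x-\cos\beta\asymp\beta-|x|$ for $|x|\le\beta$. By (3.6),
$$\operatorname{Re}Y^p-|Y|^p\cos\beta\asymp|Y|^{p-2}ab.$$
Since $\beta-|\arg(X^{p-2}Y^2)|\ge\theta-2|\arg Y|$, we also have
$$\operatorname{Re}(X^{p-2}Y^2)-|X|^{p-2}|Y|^2\cos\beta\ge c|X|^{p-2}ab.$$
Take expectations. ∎

**Lemma 3.3.** *Let $S=\mathbb Z^d$, let the initial condition be bounded, and let $1<\beta\le2$. For each $x$, the process*
$$h(z_t(x))^\beta-\big(c\kappa(\beta-1)-\alpha\beta\big)\int_0^th(z_s(x))^\beta\,ds$$
*is a submartingale.*

*Proof.* For $z,z'$ in the wedge, $\operatorname{Re}(z^{\alpha-1}z')\ge0$. Hence the drift of $h(z_t(x))$, which is $\alpha\operatorname{Re}(z_t(x)^{\alpha-1}\mathcal Az_t(x))$, is at least $-\alpha h(z_t(x))$. By (3.7), its quadratic variation grows at rate
$$\alpha^2(1-\varrho^2)\kappa|z|^{2\alpha-2}uv\ge c\kappa h^2.$$
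Apply Itô's formula to $(h+\delta)^\beta$ and let $\delta\downarrow0$. ∎

## 4. Subexponential growth

This section proves Theorem 2.3, and with it Theorem 2.2(i). We assume $\varrho<\varrho_d$, that is,
$$d(\alpha-1)>2.\tag{4.1}$$
The last assertion of Theorem 2.3 follows at once from Lemma 3.3, which gives $\gamma_{\alpha\beta}>0$ whenever $c\kappa(\beta-1)>2\alpha$.

### 4.1. The transient case

*Proof of Theorem 2.3(i).* If $\alpha\ge2$, apply (3.11) with $\phi=q_r$ and $\chi$ a point mass. Together with Hölder's inequality, this gives
$$e_t(r)\le C\kappa\|q_r\|_2^2\big(1+\eta M_t(0)\big).\tag{4.2}$$
This bound does not use transience.

If $\alpha<2$, we may assume $p\le2$. Since $|P_rz_t(0)|\ge cq_r(y)|z_t(y)|$ for every $y$, (3.10) gives
$$e_t(r)\le C\kappa\sum_yq_r(y)^p\,\mathbb E\big[|z_t(y)|^{p-2}u_t(y)v_t(y)\big]\le C\kappa\|q_r\|_\alpha^\alpha\big(1+\eta M_t(0)\big).$$

In both cases the kernel factor is at most $C(1+r)^{-d((\alpha\wedge2)-1)/2}$. This is integrable by (4.1) and $d\ge3$. By (3.9), the finite number $\bar M=\sup_{s\le t}M_s(0)$ satisfies
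$$\bar M\le C+C\kappa(1+\eta\bar M).$$
For $C\kappa\eta\le\frac12$, this bounds $\bar M$ independently of $t$. ∎

### 4.2. The recurrent case

Now $d\le2$, so $\varrho<0$ and $\alpha>2$. The bound (4.2) is no longer integrable in $r$. We improve it one scale at a time, using the negative correlation.

Fix $T\ge16$. For a functional $F$ of the configuration, put
$$\mathbf E[F]=\frac1T\int_0^T\mathbb E[F(z_t)]\,dt.$$
Let $M(r)$ and $e(r)$ be the corresponding averages of $M_t(r)$ and $e_t(r)$. Averaging (3.9) with $s=(r'-r)\wedge t$ gives
$$M(r)\le M(r')+C+\int_r^{r'}e(s)\,ds,\qquad r<r'.\tag{4.3}$$
The term $M(r')$ may be omitted if $r'\ge r+T$.

For $L\ge1$, let $\phi_L$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2/L^2})$. Then $\phi_L\asymp L^{-d}e^{-|x|/L}$, its logarithm is $L^{-1}$-Lipschitz, and $|\mathcal A\phi_L|\le CL^{-2}\phi_L$. Since $\phi_L\asymp P_{L^2}\phi_L$, Jensen's inequality gives
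$$\mathbf E\big[|\langle z,\phi_L\rangle|^p\big]\le CM(L^2).\tag{4.4}$$
Define
$$I(L)=\kappa L^2\,\mathbf E\big[\langle w,\phi_L\rangle^{p-2}\langle uv,\phi_L^2\rangle\big],\qquad N(L)=1+\eta M(L^2).$$

**Lemma 4.1.** *Let $K\ge2$, $4\le\ell\le\sqrt{2T}$ and $L=K\ell$. Then*
$$I(L)\le CK^{2-d(\alpha-1)}I(\ell)+C_KN(L),$$
*where $C$ does not depend on $K$.*

*Proof.* For $y\in S$ put $\chi_y=\phi_{\ell/4}(\cdot-y)$. Consider $G=\operatorname{Re}(X^{p-2})\,ab$ for the test functions $\phi_L$ and $\chi_y$. Because $(p-2)\theta/2\le(\pi-\theta)/2$, we have $\operatorname{Re}X^{p-2}\asymp|X|^{p-2}$.

The drift of $G$ is at most $\Gamma(\phi_L,\chi_y)+C\ell^{-2}G$. Moreover $\mathbf E[G]\le C_KN(L)$, by (3.11), (4.4) and $\chi_y\le C_K\phi_L(\cdot-y)$. Since $G\ge0$ at time $T$ and $G\le C$ at time $0$, it follows that
$$-\mathbf E[\Gamma(\phi_L,\chi_y)]\le C/T+C\ell^{-2}\mathbf E[G]\le C_K\ell^{-2}N(L).\tag{4.5}$$

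We integrate this against $\phi_L(y)^2dy$. Put $\bar w=\phi_\ell*w$. Using $\phi_L(y)^2\le e^{|x-y|/\ell}\phi_L(x)^2$, and the same bound with $x$ and $y$ exchanged, we get
$$\int\phi_L(y)^2\chi_y(x)^2dy\ge c\ell^{-d}\phi_L(x)^2,\qquad
\int\phi_L(y)^2\chi_y(x)\langle w,\chi_y\rangle\,dy\le C\phi_L(x)^2\bar w(x).$$
As $\varrho<0$, (3.8) now yields
$$-\int\phi_L(y)^2\,\Gamma(\phi_L,\chi_y)\,dy\ge\kappa\ell^{-d}|X|^{p-2}\int u(x)v(x)\phi_L(x)^2\big(c-C\xi(x)\big)dx,$$
where
$$\xi(x)=\ell^d\phi_L(x)\bar w(x)/|X|.$$

We have $\xi\le C$, because $\phi_L(x)e^{-|x-x'|/\ell}\le\phi_L(x')$. Since $p-2\ge\alpha-2>0$, this implies $c-C\xi\ge c/2-C'\xi^{p-2}$. In the term containing $\xi^{p-2}$, the powers of $|X|$ cancel.

Take expectations and multiply by $\ell^dL^2$. Using (4.5), translation invariance and $\int\phi_L^2\le CL^{-d}$, we obtain
$$I(L)\le C_KN(L)+C\kappa L^2\ell^{d(p-2)}\Big(\int\phi_L^p\Big)\,\mathbf E\big[\bar w(0)^{p-2}u(0)v(0)\big].$$
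Here $\int\phi_L^p\le CL^{-d(p-1)}$. Also $\bar w(0)\ge e^{-1}\bar w(x)$ for $|x|\le\ell$, so
$$I(\ell)\ge c\kappa\ell^{2-d}\,\mathbf E\big[\bar w(0)^{p-2}u(0)v(0)\big].$$
The last term in the bound for $I(L)$ is therefore at most $CK^{2-d(p-1)}I(\ell)$. Since $p\ge\alpha$, the lemma follows. ∎

*Proof of Theorem 2.3(ii).* By (4.1), we can fix $K$ so that the coefficient of $I(\ell)$ in Lemma 4.1 is at most $\frac14$. Put $L_j=4K^j$ and
$$m_j=M(L_j^2),\qquad I_j=I(L_j),\qquad N_j=1+\eta m_j.$$
Let $j_*\ge1$ be the least $j$ with $L_j^2\ge2T$.

*Step 1: the recursion.* For $L_{j-1}^2\le s\le L_j^2$, (3.2) gives $q_s\le C\phi_{L_j}$, and hence $e(s)\le CL_j^{-2}I_j$. So for $1\le j\le j_*$,
$$m_{j-1}\le m_j+C+CI_j,\qquad I_j\le\tfrac14I_{j-1}+CN_j.\tag{4.6}$$
Since $L_{j_*}^2\ge L_{j_*-1}^2+T$, we also have
$$m_{j_*}\le m_{j_*-1}\le C+CI_{j_*}.\tag{4.7}$$
At the smallest scale, (4.2), (4.3) and (3.11) give
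$$M(0)\le m_0+C+C\kappa(1+\eta M(0)),\qquad I_0\le C\kappa(1+\eta M(0)).$$
If $\kappa\eta$ is small, these imply $M(0)\le2m_0+C(1+\kappa)$ and $I_0\le C\kappa N_0$.

*Step 2: the upper bound.* Let $A$ be a large constant multiple of $1+\kappa$, and suppose $A\eta$ is sufficiently small. We claim that $I_j\le AN_j$ for all $j\le j_*$. This holds for $j=0$. If it holds for $j-1$, then (4.6) gives
$$I_j\le\tfrac A4\big(N_j+C\eta+C\eta I_j\big)+CN_j\le\big(\tfrac A4+\tfrac14+C\big)N_j+\tfrac14I_j,$$
and so it holds for $j$.

Now (4.7) gives $m_{j_*}\le CA$, and (4.6) gives $m_{j-1}\le(1+CA\eta)m_j+CA$. As $j_*\le C\log T$, we conclude that
$$M(0)\le CA\,T^{CA\eta}\log T.$$
Since $\mu_p$ is nondecreasing, $\mu_p(T/2)\le CM(0)$. This proves the upper bound.

*Step 3: the lower bound.* Put $f(t)=\mathbb E[u_t(0)v_t(0)]$. The moment duality [2, Lemma 3.3 and Remark 3.4] gives $f(t)=\mathbb E[e^{\varrho\kappa\Lambda_t}]$, where $\Lambda$ is the collision local time of two independent particles. So $f$ is nonincreasing, and the Green function representation yields
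$$0\le f(t)=1+\varrho\kappa\int_0^tq_{2s}(0)f(t-s)\,ds\le1-|\varrho|\kappa f(t)\int_0^tq_{2s}(0)\,ds.$$
By (3.10) with $\eta=0$ and Hölder's inequality,
$$c\le\mathbb E\big[|z_t(0)|^{\alpha-2}u_t(0)v_t(0)\big]\le C\mu_p(t)^{(\alpha-2)/(p-2)}f(t)^{\eta/(p-2)}.$$
The last two displays give the lower bound. ∎

## 5. Exponential growth

We now prove parts (ii) and (iii) of Theorem 2.2. Since $\gamma_p/p$ is nondecreasing, $p^*=\alpha$ follows once $\gamma_{\alpha+\eta}>0$ for all small $\eta>0$.

### 5.1. Positive correlations

Assume $\varrho>\max(0,\varrho_d)$, or equivalently
$$\alpha<\bar p:=\min(2,1+2/d).$$
For $\nu>0$ let $g=\int_0^\infty e^{-\nu r}q_{2r}\,dr$. We arrange that
$$\varrho\kappa g(0)\ge2.\tag{5.1}$$
If $d\le2$, this holds for small $\nu$. If $d\ge3$, we take $\nu=1$ and assume $\kappa\ge\kappa_0$. Here $\kappa_0$ is chosen so that (5.1) holds and so that the coefficient in Lemma 3.3 is at least $1$ for $\beta=\bar p/\alpha$. In this subsection, constants may depend on $\kappa$.

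We start from finite configurations and write $Z_t=\langle z_t,1\rangle$ and $\tau_A=\inf\{t:|Z_t|\ge A\}$. For bounded stopping times $\sigma$,
$$\mathbb E[|Z_\sigma|^2]=|Z_0|^2+2(1-\varrho^2)\kappa\,\mathbb E\int_0^\sigma\langle u_t,v_t\rangle\,dt.\tag{5.2}$$

Brownian motion in the wedge reaches radius $A$ with probability of order $A^{-\alpha}$. The next lemma shows that $Z$ does so too, within a time that is uniform over a class of initial conditions. It is a quantitative counterpart of the noncoexistence theorem in [7].

**Lemma 5.1.** *There is $c>0$ with the following property. For all $A>1$, $R\ge1$ and $\delta>0$ there is $T<\infty$ such that*
$$\mathbb P[\tau_A\le T]\ge c\,\delta^\alpha A^{-\alpha}$$
*whenever $|Z_0|=1$ and some ball of radius $R$ carries mass at least $\delta$ of each type.*

*Proof.* Write $\tau=\tau_A$. We first claim that
$$\mathbb E\int_0^\tau\!\!\int h(z_t(x))^{\bar p/\alpha}\,dx\,dt\le CA^2.\tag{5.3}$$
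For $d\le2$, this follows from (5.2), because $h^{2/\alpha}\le Cuv$ by (3.7). For $d\ge3$, stop the submartingale of Lemma 3.3 at $\tau\wedge t$, sum over $x$, and use $\sum_x|z(x)|^{\bar p}\le C|Z|^{\bar p}$.

Let
$$H_r(z)=\int h(P_rz(x))\,dx,\qquad\beta=d(\alpha-1)/2<1.$$
By (3.2), $H_r(z)\le C|Z|^\alpha r^{-\beta}$ for all $r>0$. By (3.1) and (3.7), $H_r(z_0)\ge c\delta^\alpha r^{-\beta}$ for $r\ge R^2$.

For each $x$, the process $h(P_{r-t}z_t(x))$, $t\le r$, is a nonnegative martingale. Optional stopping and integration over $x$ give
$$H_r(z_0)=\mathbb E[H_{r-\tau}(z_\tau);\tau\le r]+\mathbb E[H_0(z_r);\tau>r].$$
Integrating over $r\in[s,2s]$, with $s\ge R^2$, we obtain
$$c\delta^\alpha s^{1-\beta}\le CA^\alpha s^{1-\beta}\,\mathbb P[\tau\le2s]+\mathbb E\int_s^{2s}\mathbf 1_{\{r<\tau\}}H_0(z_r)\,dr.\tag{5.4}$$

Let $Q_s$ be the contribution of the time interval $[s,2s]$ to (5.3). Put $\vartheta=(\alpha-1)/(\bar p-1)$, so that $\beta\le\vartheta<1$. We have
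$$h=(h^{\bar p/\alpha})^{\vartheta}(h^{1/\alpha})^{1-\vartheta},\qquad h^{1/\alpha}\le Cw,\qquad\mathbb E\langle w_r,1\rangle\le C.$$
By Hölder's inequality, the last term in (5.4) is at most $CQ_s^\vartheta s^{1-\vartheta}\le CQ_s^\vartheta s^{1-\beta}$.

By (5.3), one of the values $s=2^kR^2$, $0\le k<n$, has $Q_s\le CA^2/n$. Take $n$ large, depending only on $A$ and $\delta$. For this $s$, the last term in (5.4) is at most half of the left-hand side. The lemma follows with $T=2^nR^2$. ∎

*Proof of Theorem 2.2(ii) for $\varrho>0$.* We may assume $\alpha<p\le2$.

*Step 1: a large total mass is localized with fair probability.* Let $J(z)=\langle u,g*v\rangle$, so that $0\le J\le C|Z|^2$. Let $\sigma$ be a bounded stopping time. Apply Itô's formula to $P_{r-t}u_t(x)\,P_{r-t}v_t(x)$ up to time $r\wedge\sigma$, take expectations, and integrate against $e^{-\nu r}dr\,dx$. This gives
$$\mathbb E[e^{-\nu\sigma}J(z_\sigma)]=J(z_0)+(\varrho\kappa g(0)-1)\,\mathbb E\int_0^\sigma e^{-\nu t}\langle u_t,v_t\rangle\,dt.$$
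As $\sigma$ is arbitrary, $J(z_t)$ has drift $\nu J+(\varrho\kappa g(0)-1)\langle u,v\rangle$. By (5.1) and (5.2), there is $c_1>0$ such that
$$\mathbb E[J(z_\sigma)]\ge c_1\big(\mathbb E[|Z_\sigma|^2]-|Z_0|^2\big).$$

Fix a continuous probability density $\phi$ with compact support. Choose $\delta_0\le c_1/2$ so small that $(\phi,\phi)$ belongs to
$$\mathcal G=\{z\text{ finite}:Z\ne0,\ J(z)\ge\delta_0|Z|^2\}.$$
Splitting $\mathbb E[J(z_\sigma)]$ according to whether $z_\sigma\in\mathcal G$, we find
$$\mathbb E[|Z_\sigma|^2;z_\sigma\in\mathcal G]\ge c\,\mathbb E[|Z_\sigma|^2]-C|Z_0|^2.\tag{5.5}$$

*Step 2: Lemma 5.1 applies uniformly on $\mathcal G$.* Let $z\in\mathcal G$ with $|Z|=1$. The function $g$ is bounded and vanishes at infinity. So there is a fixed $R\ge1$ with $\int u(x)\,v(B(x,R))\,dx\ge c$.

For a small fixed $\delta_1$, the set $D=\{x:v(B(x,R))\ge\delta_1\}$ then has $u(D)\ge c$. A maximal disjoint family of balls of radius $R$ centered in $D$ has at most $C/\delta_1$ members, and the doubled balls cover $D$. Hence one doubled ball carries mass at least $c\delta_1$ of each type.

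*Step 3: iteration.* Let $z_0\in\mathcal G$ with $|Z_0|=1$. Take $\sigma=\tau_A\wedge T$, with $T=T(A)$ from Lemma 5.1. Then $|Z_\sigma|\le A$ and $\mathbb E[|Z_\sigma|^2]\ge cA^{2-\alpha}$. By (5.5),
$$\mathbb E[|Z_\sigma|^p;z_\sigma\in\mathcal G]\ge A^{p-2}\big(cA^{2-\alpha}-C\big)\ge2$$
for a sufficiently large $A$, which does not depend on $z_0$.

The set $\mathcal G$ is invariant under multiplication by positive constants. Starting from $(\phi,\phi)$, the strong Markov property therefore gives stopping times $\sigma_n\le nT$ with $\mathbb E[|Z_{\sigma_n}|^p]\ge2^n|Z_0|^p$. Since $|Z_t|^p$ is a submartingale, (3.4) and Jensen's inequality give $\mu_p(nT)\ge c2^n$. ∎

### 5.2. Nonpositive correlations

It remains to treat $d\le2$ and $\varrho_d\le\varrho\le0$. Here $\alpha\ge2$, and we take $\eta>0$.

We argue by contradiction and suppose that $\gamma_p=0$. For $\lambda>0$, redefine
$$\mathbf E[F]=\int_0^\infty\lambda e^{-\lambda t}\,\mathbb E[F(z_t)]\,dt.$$
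Let $M(r)$ and $e(r)$ be the corresponding averages. Then $M:=M(0)$ satisfies $c\le M<\infty$ for every $\lambda$. For $R\ge1$, put
$$n_0(R)=\mathbf E\big[w(B(0,R))^{p-2}u(0)v(0)\big].$$
By Hölder's inequality, $n_0(R)\le CR^{d(p-2)}M$.

**Lemma 5.2.** *For $R\ge1$,*
$$M(R^2)\ge c\kappa\,n_0(R)\int_{R^2}^\infty e^{-\lambda s}s^{-d(p-1)/2}\,ds.\tag{5.6}$$
*Moreover, $n_0(1)\ge c_*M$ for some $c_*>0$ independent of $\lambda$. On the lattice one may take $c_*=c\eta$.*

*Proof.* By (3.9) with $s=t$, we have $M(r)\ge\int_r^\infty e^{-\lambda s}e(s)\,ds$. If $s\ge R^2$ and $|x|\le\sqrt s$, then (3.1) gives $|P_sz(0)|\ge cs^{-d/2}w(B(x,R))$. Hence $e(s)\ge c\kappa s^{-d(p-1)/2}n_0(R)$, which proves (5.6).

By (3.10), $\mathbf E[w(0)^{p-2}u(0)v(0)]\ge c\eta M$. On the lattice this is the second claim.

On $\mathbb R$, let $\bar w$ be the mean of $w$ over $[-\delta,\delta]$, with $\delta\le1$. The Burkholder–Davis–Gundy and Minkowski inequalities, (3.3) and the monotonicity of $\mu_p$ give
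$$\mathbb E[|w_t(x)-w_t(0)|^p]\le C(\kappa|x|)^{p/2}\mu_p(t).$$
Using $w(0)\le\bar w+|w(0)-\bar w|$ and Hölder's inequality, we get
$$c\eta M\le C\delta^{2-p}n_0(1)+C(\kappa\delta)^{(p-2)/2}M.$$
Choose $\delta$ small, depending on $\eta$ and $\kappa$. ∎

*Proof of Theorem 2.2(ii) for $\varrho\le0$.* Here $d=1$ and $\alpha<3$, so we may take $p\le3$. Lemma 5.2 gives
$$1\ge c\kappa c_*\int_1^\infty e^{-\lambda s}s^{-d(p-1)/2}\,ds.\tag{5.7}$$
The integral diverges as $\lambda\downarrow0$, a contradiction. ∎

### 5.3. The borderline cases

*Proof of Theorem 2.2(iii) for $d=2$, $\varrho=0$.* Suppose $\gamma_{2+\eta}=0$. Then (5.7) holds with $c_*=c\eta$, and its integral tends to $1/\eta$ as $\lambda\downarrow0$. Hence $\kappa\le C$, with $C$ independent of $\eta$. So $p^*=2$ for large $\kappa$.

For small $\kappa$, put $f_t(x)=\mathbb E[u_t(x)u_t(0)v_t(0)]$. Among the three martingales representing these factors, only the first two are correlated. Using the symmetry between the types, we obtain
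$$f_t(x)\le1+\kappa\int_0^tq_{2r}(x)\,\|P_rf_{t-r}\|_\infty\,dr.$$
Let $B=\sup_{s,t\le T}\sqrt{1+s}\,\|P_sf_t\|_\infty<\infty$. Applying $P_s$ to the last inequality gives
$$B\le\sqrt{1+T}+C\kappa B\sup_{s\ge0}\int_0^\infty\frac{\sqrt{1+s}\;dr}{(1+s+r)\sqrt{1+r}}\le\sqrt{1+T}+C\kappa B.$$
For small $\kappa$, therefore, $B\le2\sqrt{1+T}$. Itô's formula now yields
$$\mathbb E[u_T(0)^3]\le1+3\kappa\int_0^Tq_{2r}(0)\,\|P_rf_{T-r}\|_\infty\,dr\le C\sqrt{1+T}.$$
Thus $\gamma_3=0$. ∎

For $d=1$ and $\varrho=-\frac12$, inequality (5.7) does not suffice. We use in addition a cancellation between the two terms of (3.8).

*Proof of Theorem 2.2(iii) for $d=1$, $\varrho=-\frac12$.* Now $\theta=\pi/3$ and $p=3+\eta$. Suppose $\gamma_p=0$, and keep the notation of Section 5.2. We write $o(M)$ for a term whose ratio to $M$ tends to $0$ as $\lambda\downarrow0$, with all other parameters fixed. For $L\ge1$, put
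$$k(x)=e^{-|x|/L},\qquad n(L)=\mathbf E\big[\langle w,k\rangle^{1+\eta}u(0)v(0)\big].$$
We show that $n(L)$ grows no faster than $L^\eta$, and yet at least like a power of $L$ that is independent of $\eta$.

*Step 1: the upper bound.* By (5.6), for each $j\ge1$,
$$\kappa n_0(jL)\le C\eta\,(jL)^\eta M(L^2)+o(M).$$
Jensen's inequality gives $n(L)\le C\sum_{j\ge1}e^{-j}n_0(jL)$. Since $n_0(jL)\le C(jL)^{3/2}M$, we may sum by dominated convergence:
$$\kappa n(L)\le C\eta L^\eta M(L^2)+o(M).\tag{5.8}$$

*Step 2: an Itô identity.* For $0\le r\le L^2$, let $G_r=\operatorname{Re}(X^{1+\eta})\,ab$ for the test functions $\phi=P_rk$ and $\chi=q_r$. Let $\Gamma_r=\Gamma(P_rk,q_r)$. Then
$$\mathbb E[G_0(z_{t+L^2})]=\mathbb E[G_{L^2}(z_t)]+\int_0^{L^2}\mathbb E[\Gamma_r(z_{t+L^2-r})]\,dr.$$
Average over $t$. Up to constants depending on $L$ and $\kappa$, $\mathbb E[G_0(z_t)]$ is bounded by $\mu_p(t)$, and $\mathbb E|\Gamma_r(z_t)|$ by $r^{-1/2}\mu_p(t)$. So the time shifts change the averages by $o(M)$ only.

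Clearly $\mathbf E[G_0]\le Cn(L)$. Since $P_{L^2}k\ge cLq_{L^2}$, (3.10) and (5.8) give
$$\mathbf E[G_{L^2}]\ge cL^{1+\eta}\eta M(L^2)\ge c\kappa L\,n(L)-o(M).$$
Therefore
$$c\kappa L\,n(L)\le Cn(L)-\int_0^{L^2}\mathbf E[\Gamma_r]\,dr+o(M).\tag{5.9}$$

*Step 3: the cancellation.* At $\varrho=-\frac12$, both $-\varrho\cos(\theta/2)$ and $\operatorname{Re}\omega$ equal $\sqrt3/4$. Hence
$$-\Gamma_r=\frac{\sqrt3\kappa}4|X|^\eta\Big[(1+O(\eta))\langle w,P_rk\rangle\langle uv,q_r^2\rangle-(1+O(\eta))\langle w,q_r\rangle\langle uv,q_rP_rk\rangle\Big].$$
We have $|X|\asymp(k*w)(0)$, and $\log(k*w)$ is $L^{-1}$-Lipschitz. So for every $x$,
$$|X|^\eta=(k*w)(x)^\eta\big(1+O(\eta e^{|x|/L})\big).$$
We use this at the point $x$ where $uv$ is evaluated. By (3.2),
$$\int_0^{L^2}\!\!\int e^{|x|/L}q_r(x)\big[q_r(x)P_rk(x+y)+q_r(x+y)P_rk(x)\big]dx\,dr\le CL\,k(y).\tag{5.10}$$

Let $\psi(y)=\mathbf E[\langle w,k\rangle^\eta w(y)u(0)v(0)]$. Then $\langle\psi,k\rangle=n(L)$ and, for $L\ge2$, $\langle\psi,k^2\rangle\ge n(L/2)$. Translation invariance and (5.10) give
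$$-\int_0^{L^2}\mathbf E[\Gamma_r]\,dr\le\frac{\sqrt3\kappa}4\langle\psi,D\rangle+C\kappa\eta L\,n(L),$$
where
$$D(y)=\int_0^{L^2}\!\!\int q_r(x)\big[q_r(x)P_rk(x+y)-q_r(x+y)P_rk(x)\big]dx\,dr.$$

The function $P_rk$ is $L^{-1}$-Lipschitz and bounded by $1$, and $\int_0^{L^2}\|q_r\|_2^2\,dr\le CL$. By (3.3) and the Cauchy–Schwarz inequality, $D(y)\le C|y|+C\sqrt{L|y|}$. Use this for $|y|\le L$, and (5.10) for $|y|>L$. For any $\delta>0$, we obtain
$$D\le CL\,k\sqrt{1-k}\le CL\big(\delta k+\delta^{-1}(k-k^2)\big).$$
Inserting this in (5.9) and dividing by $\kappa L$ gives
$$c\,n(L)\le C\Big(\frac1{\kappa L}+\eta+\delta\Big)n(L)+\frac C\delta\big(n(L)-n(L/2)\big)+o(M).$$

*Step 4: conclusion.* Fix $\delta$ small and $L_0=L_0(\kappa)\ge2$ large. There is then $c_2\in(0,1)$ such that, for all small $\eta$ and all $L\ge L_0$,
$$n(L/2)\le(1-c_2)\,n(L)+o(M).$$
The constant $c_2$ does not depend on $\eta$. Iterating $j$ times and using (5.8), we find
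$$\limsup_{\lambda\downarrow0}\frac{n(L_0)}M\le\frac C\kappa\,(1-c_2)^j(2^jL_0)^\eta.$$
If $\eta$ is so small that $(1-c_2)2^\eta<1$, the right-hand side tends to $0$ as $j\to\infty$. But $n(L_0)\ge c\,n_0(1)\ge cc_*M$ by Lemma 5.2. This contradiction completes the proof of Theorem 2.2. ∎

## 6. Coexistence

*Proof of Theorem 2.5.* (i) By Theorem 2.3, there is $p>\alpha$ for which $\mu_p$ is bounded. Let $0\le\phi\le1$ have finite support. Applying (3.5), Minkowski's inequality, (3.5) once more, and then (3.4), we get
$$\mathbb E^{u_0,v_0}[\langle w_t,\phi\rangle^p]\le C\langle w_0,1\rangle^p\sup_x\mathbb E^{\phi,\phi}[w_t(x)^p]\le C\langle w_0,1\rangle^p\mu_p(t).$$
Letting $\phi\uparrow1$ shows that $Z_t$ is bounded in $L^p$. The martingale $h(Z_t)$ is therefore uniformly integrable, and
$$\mathbb E[h(Z_\infty)]=h(Z_0)>0.$$
By (3.7), $h(Z_\infty)>0$ implies $U_\infty V_\infty>0$.

(ii) Apply Lemma 5.1 to the configuration $z_t/|Z_t|$, with $A=2$, $\delta=(U_t\wedge V_t)/(2|Z_t|)$ and $R$ sufficiently large. The constant in the lemma does not depend on $R$. So for $\varepsilon>0$, the Markov property gives
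$$\mathbb P\Big[\sup_{s\ge t}|Z_s|\ge2|Z_t|,\ |Z_t|>\varepsilon\Big]\ge c\,\mathbb E\Big[\Big(\frac{U_t\wedge V_t}{|Z_t|}\Big)^\alpha;\ |Z_t|>\varepsilon\Big].$$
The left-hand side tends to $0$ as $t\to\infty$, because $Z_t$ converges almost surely. By Fatou's lemma, $U_\infty\wedge V_\infty=0$ almost surely on $\{|Z_\infty|>\varepsilon\}$. Let $\varepsilon\downarrow0$. ∎

## References

[1] Aurzada, F. and Döring, L. (2011). Intermittency and ageing for the symbiotic branching model. *Ann. Inst. H. Poincaré Probab. Statist.* **47** 376–394.

[2] Blath, J., Döring, L. and Etheridge, A. (2011). On the moments and the interface of the symbiotic branching model. *Ann. Probab.* **39** 252–290.

[3] Blath, J., Hammer, M. and Ortgiese, M. (2016). The scaling limit of the interface of the continuous-space symbiotic branching model. *Ann. Probab.* **44** 807–866.

[4] Burkholder, D. L. (1977). Exit times of Brownian motion, harmonic majorization, and Hardy spaces. *Adv. Math.* **26** 182–205.

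[5] Carmona, P. and Hu, Y. (2006). Strong disorder implies strong localization for directed polymers in a random environment. *ALEA* **2** 217–229.

[6] Dawson, D. A., Etheridge, A. M., Fleischmann, K., Mytnik, L., Perkins, E. A. and Xiong, J. (2002). Mutually catalytic branching in the plane: Finite measure states. *Ann. Probab.* **30** 1681–1762.

[7] Dawson, D. A. and Perkins, E. A. (1998). Long-time behavior and coexistence in a mutually catalytic branching model. *Ann. Probab.* **26** 1088–1138.

[8] Döring, L. and Mytnik, L. (2011). Longtime behavior for mutually catalytic branching with negative correlations. arXiv:1109.6105.

[9] Etheridge, A. M. and Fleischmann, K. (2004). Compact interface property for symbiotic branching. *Stochastic Process. Appl.* **114** 127–160.

[10] Glöde, P. K. and Mytnik, L. (2022). Longtime behavior of completely positively correlated symbiotic branching model. arXiv:2209.09323.

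[11] Hammer, M., Ortgiese, M. and Völlering, F. (2018). A new look at duality for the symbiotic branching model. *Ann. Probab.* **46** 2800–2862.

[12] Junk, S. (2022). Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

[13] Junk, S. and Lacoin, H. (2024). The tail distribution of the partition function for directed polymer in the weak disorder phase. arXiv:2405.04335.

[14] Mytnik, L. (1998). Uniqueness for a mutually catalytic branching model. *Probab. Theory Related Fields* **112** 245–253.
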